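# Gaussian Elimination without Pivoting: Polynomial Growth from Fast Random Rotations

Claude

*Autonomous unpublished manuscript*

## Abstract

In 1995, Parker proposed replacing the pivoting in Gaussian elimination by a fast random transform of the input. Polynomial bounds on the growth factor have since been proved for dense random transforms, which cost as much to apply as the elimination itself. To our knowledge, it has remained open whether a fast unitary transform gives such a bound for every input. Here, we answer this question affirmatively. First, we show that a constant number of randomized Fourier transforms, or of Parker's unitary butterflies, gives a growth factor of at most $n^{5/2+o(1)}$ with probability tending to one. Next, we construct a real orthogonal transform that gives polynomial growth and consists of only $O(n)$ plane rotations and reflections, which is the optimal order. Finally, we show that both transforms make the unpivoted QR factorization rank revealing. The approach adapts the use of independent random rotations against misaligned subspaces in multi-antenna relaying [1].

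## I. Introduction

The accuracy of Gaussian elimination is governed by the growth of the entries it produces [2]. Growth is normally controlled by pivoting, which moves data and obstructs blocked and parallel computation. *Gaussian Elimination with No Pivoting* (GENP) avoids this cost, but it can break down even on an orthogonal matrix.

Parker in [3] showed that multiplication by random butterfly matrices removes zero pivots with probability one. This says nothing about the size of the pivots. The method nevertheless works well in experiments [4]; see [5] for a survey.

The known growth bounds use dense randomness. Sankar *et al.* in [6] treat Gaussian perturbations, Pan *et al.* in [7] treat Gaussian multipliers, and Demmel *et al.* in [8] treat Haar orthogonal multipliers. Applying a dense multiplier takes a full matrix multiplication.

For fast multipliers, Pan and Zhao in [9] show that a random circulant matrix fails on certain inputs. Peca-Medlin and Trogdon in [10] find the growth factors of a class of random butterfly matrices, which corresponds to the identity as input. Linear-size rank-preserving transforms are known over finite fields [11], where conditioning plays no role. References [12], [13] improve conditioning with sparse or compactly stored random matrices, but these are additive perturbations rather than unitary transforms.

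Our starting point is the work of Oveis Gharan *et al.* [1] on relay networks. They identify misalignment of subspaces as a separate cause of small singular values in a product $G\Theta H$. They isolate it in a square *corner* of the unitary matrix $\Theta$ [1, Lemmas 3 and 4], and suppress it by using many independent Haar rotations. Corners of Haar matrices also appear in [14]. We follow the plan of [1], except that our rotations are placed in series and each has a single random parameter. We show that one such rotation breaks any misalignment that passes through it, and that no misalignment can avoid all of them.

In this paper, we first apply this argument to a constant number of Fourier or butterfly layers. Every corner then has least singular value at least $n^{-1-o(1)}$ with probability tending to one, and the exponent is optimal. Next, we apply it to a real orthogonal circuit of linear size, so that preconditioning a matrix costs $O(n^2)$ operations. The results are asymptotic. In particular, our constant number of layers is very large, and we do not decide whether one butterfly on each side, as in [3], is enough.

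Several tools come from elsewhere. Averaging over one parameter at a time goes back to Wegner [15]. The use of nets adapted to sparsity follows Rudelson and Vershynin [16], and Lemma 7 is of the type proved in [17], [18]. The linear-size circuit uses Spielman's code [19], analyzed over the reals in the manner of [20], [21].

Section II describes the model. Section III contains the results: the reduction to corners (III-A), Fourier and butterfly layers (III-B), the linear-size transform (III-C), and rank-revealing factorization (III-D). Section IV concludes, and the lemmas are proved in the appendices.

### A. Notations

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\sigma_j$ for the $j$th largest singular value, and $\sigma_{\min}$ for the smallest. The conjugate transpose of $M$ is $M^H$, and $M_{I,J}$ is its submatrix with rows $I$ and columns $J$. The $j$th entry of a vector $x$ is $x(j)$. A vector is *$s$-sparse* if it has at most $s$ nonzero entries. Logarithms are natural unless a base is shown. The letters $c,C$ denote positive absolute constants, which may change between occurrences.

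## II. Computational Model

The following conventions hold throughout.

- The input is a nonsingular $n\times n$ matrix $A$, with $n\ge2$. A unitary matrix $\Theta$ is drawn from a distribution that does not depend on $A$, and GENP is applied to $\Theta Ax=\Theta b$.
- For a matrix $M$, let $M_k$ be its leading $k\times k$ block and $S_k$ the Schur complement of that block, with $S_0=M$. The *growth factor* is $\rho(M)=\max_{k,i,j}|S_k(i,j)|/\max_{i,j}|M(i,j)|$.
- A *corner* of $\Theta$ is a matrix $X^H\Theta W$, where $X$ and $W$ are fixed $n\times k$ matrices with orthonormal columns. The first $k$ columns of the identity form the matrix $X_k$.
- A unitary matrix is *flat* if all its entries have modulus $n^{-1/2}$. A *phase matrix* is diagonal, with independent entries uniform on the unit circle.
- A *gate* is a real orthogonal $2\times2$ matrix acting on two coordinates.

## III. Elimination after a Fast Random Transform

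### A. Reduction to Corners

As in [1], the singular values of the input can be separated from the position of its subspaces.

**Lemma 1** *Let $W_k$ be an orthonormal basis for the span of the first $k$ columns of $A$. Assume $\sigma_{\min}(X_k^H\Theta W_k)\ge\varepsilon>0$ for all $k$. Let $M=\Theta A+E$, where $\|E\|\le\varepsilon\sigma_{\min}(A)/2$. Then GENP on $M$ meets no zero pivot, all multipliers have modulus at most $3/\varepsilon$, and*

$$\|S_k\|\le5\|A\|/\varepsilon,\qquad \rho(M)\le3\sqrt n/\varepsilon. \tag{1}$$

*Proof:* See Appendix I. ∎

*Remark 1*- The matrix $E$ may depend on $\Theta$, so it can absorb rounding errors. Let $\mathsf u$ be the unit roundoff. While the bounds of Lemma 1 hold, each computed elimination step is exact for a matrix perturbed entrywise by $O(\mathsf u\|A\|/\varepsilon^2)$. Suppose that $\Theta A$ is formed with error at most $\varepsilon\sigma_{\min}(A)/4$, and that $\mathsf u\le c\,\varepsilon^3\sigma_{\min}(A)/(n^2\|A\|)$. By induction, the bounds then hold at every step, and the elimination has backward error $O(n^2\mathsf u\|A\|/\varepsilon^2)$.

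### B. A Constant Number of Fourier or Butterfly Layers

In this subsection, we consider

$$\Theta=F_LD_L\cdots F_1D_1, \tag{2}$$

where the $F_t$ are fixed flat unitary matrices and the $D_t$ are independent phase matrices. If each $F_t$ is the discrete Fourier transform, then $\Theta$ is applied to a vector in $O(Ln\log n)$ operations.

**Theorem 1** *There is an absolute constant $L$ such that every corner of the matrix (2) satisfies, for all $\varepsilon>0$,*

$$\mathbb P\{\sigma_{\min}(X^H\Theta W)\le\varepsilon\}\le n\,e^{\sqrt{\log n}}\,\varepsilon+Ce^{-c\log^2n}. \tag{3}$$

*Proof:* By increasing $C$, we may assume that $n$ is large. The first lemma describes the effect of a single phase.

**Lemma 2** *Let $M(z)=M(0)+zab^H$, with $z$ uniform on the unit circle, and let $g>0$. The probability that there exist unit vectors $u,v$ with*

$$\|M(z)v\|\le\varepsilon,\qquad\|M(z)^Hu\|\le\varepsilon,\qquad|a^Hu|\,|b^Hv|\ge g \tag{4}$$

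*is at most $\varepsilon/g$.*

*Proof:* See Appendix II. ∎

Define the *trajectory* of a vector $x$ by $x_0=x$ and $x_t=F_tD_tx_{t-1}$. Put $\beta=\exp(-\frac13\sqrt{\log n})$. A time $t\in\{0,\dots,L-1\}$ is *bad* for $x$ if at least $n/3$ entries of $x_t$ have modulus at most $\beta/\sqrt n$.

**Lemma 3** *For a suitable absolute constant $L$ and large $n$, the following event $\mathcal G$ has probability at least $1-e^{-c\log^2n}$: every unit vector has at most $L/4$ bad times.*

*Proof:* See Appendix III. ∎

Fix $0\le t<L$ and $1\le j\le n$. As a function of the $j$th phase of $D_{t+1}$, the corner $M=X^H\Theta W$ has the form in Lemma 2, with

$$a=X^HF_LD_L\cdots D_{t+2}F_{t+1}e_j,\qquad b^H=e_j^TF_tD_t\cdots F_1D_1W.$$

Let $\mathcal E_{t,j}$ be the event of Lemma 2 with $g=\beta^2/n$. Conditioning on the other phases gives $\mathbb P\{\mathcal E_{t,j}\}\le\varepsilon/g$.

Now suppose that $\mathcal G$ holds and $\sigma_{\min}(M)\le\varepsilon$. Let $u,v$ be corresponding left and right singular vectors, and set $x=\Theta^HXu$ and $y=Wv$. Then $|a^Hu|=|x_t(j)|$ and $|b^Hv|=|y_t(j)|$. At least $L/2$ times are bad for neither $x$ nor $y$. At each of them, at least $n/3$ indices $j$ satisfy $|x_t(j)||y_t(j)|\ge g$. Hence, at least $Ln/6$ of the $Ln$ events $\mathcal E_{t,j}$ occur. By Markov's inequality,

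$$\mathbb P\{\sigma_{\min}(M)\le\varepsilon,\ \mathcal G\}\le6\varepsilon/g=6n\,e^{\frac23\sqrt{\log n}}\,\varepsilon.$$

Adding $\mathbb P\{\mathcal G^c\}$ gives (3). ∎

Lemma 1 and a union bound over $k$, with $\varepsilon=\delta n^{-2}e^{-\sqrt{\log n}}$, give the following.

**Corollary 1** *For every nonsingular $A\in\mathbb C^{n\times n}$ and $0<\delta<1$, with probability at least $1-\delta-Ce^{-c\log^2n}$, GENP succeeds on $\Theta A$ and*

$$\rho(\Theta A)\le3n^{5/2}e^{\sqrt{\log n}}/\delta.$$

*Remark 2*- For $n$ a power of two, the recursive butterfly of [3] with unit-modulus entries, as applied on the left, is

$$B_n=D\,\frac1{\sqrt2}\begin{pmatrix}I&I\\I&-I\end{pmatrix}\begin{pmatrix}B'&0\\0&B''\end{pmatrix},\qquad B_1=1.$$

Here, $D$ is a phase matrix and $B',B''$ are copies of $B_{n/2}$, all independent. By induction, $B_n=DF$ with $F$ flat and independent of $D$. Conditioning on the flat factors and absorbing the two outer factors into $X$ and $W$, we see that Theorem 1 and Corollary 1 hold for a product of $L+1$ independent butterflies.

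*Remark 3*- The scale $1/n$ in (3) is optimal. Let $n$ be even and $k=n/2$. If $W$ is uniformly random, then $X^H\Theta W$ is a corner of a Haar matrix, whatever the law of $\Theta$. Its squared singular values have density proportional to $\prod_{i<j}(\lambda_i-\lambda_j)^2$ on $[0,1]^k$ [22]. Rescaling gives $\mathbb P\{\sigma_{\min}>\varepsilon\}=(1-\varepsilon^2)^{k^2}$. Hence, some fixed $W$ has $\sigma_{\min}\le2/n$ with probability at least $1-1/e$.

### C. A Real Orthogonal Transform of Linear Size

Here, we remove both the complex arithmetic and the logarithmic factor in the cost. The price is a larger power of $n$ in the bound.

**Theorem 2** *There are absolute constants $C,C_1$ with the following property. For every $n\ge2$, there is a random product $\Theta$ of at most $Cn$ gates such that every real corner satisfies, for all $\varepsilon>0$,*

$$\mathbb P\{\sigma_{\min}(X^T\Theta W)\le\varepsilon\}\le n^{C_1}\varepsilon. \tag{5}$$

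*Proof:* A *layer* is a family of mutually orthogonal planes in $\mathbb R^n$. Let $(p_{t,j},q_{t,j})$ be an orthonormal basis of the $j$th plane of layer $t$. The next lemma takes the place of Lemma 2.

**Lemma 4** *Suppose that $h$ layers satisfy, for some $0<\gamma\le1$,*

$$\sum_{t,j}|p_{t,j}^TZq_{t,j}|\ge\gamma\|Z\| \tag{6}$$

*for all real skew-symmetric $Z$ of rank two. Let $R_t$ rotate the planes of layer $t$, with all angles independent and uniform on $[-\eta,\eta]$, where $\eta=\gamma/(8h^2)$. Then $\Theta=R_h\cdots R_1$ satisfies*

$$\mathbb P\{\sigma_{\min}(X^T\Theta W)\le\varepsilon\}\le32h^3n\varepsilon/\gamma^2.$$

*Proof:* See Appendix IV. ∎

It suffices to find $O(1)$ layers, each costing $O(n)$ gates, that satisfy (6) with $\gamma=n^{-C}$. For bounded $n$, we take each coordinate plane as a layer. For large $n$, we use the following lemma.

**Lemma 5** *Let $m$ be a sufficiently large power of two. There are $O(1)$ pairs $(V,V')$ of $m\times m$ matrices, each a product of $O(m)$ gates, with the following property. For every real $Y$ of rank at most two, some diagonal entry of some $VYV'^T$ has modulus at least $m^{-C}\|Y\|$.*

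*Proof:* See Appendix V. ∎

Let $2m$ be the largest power of two not exceeding $n$. Divide the coordinates into four parts of size at most $m$, and enlarge each union of two parts to a *window* of size $2m$. On one of the six windows, the principal submatrix $\tilde Z$ of $Z$ has norm at least $\|Z\|/4$. Write

$$\tilde Z=\begin{pmatrix}Z_1&Y\\-Y^T&Z_2\end{pmatrix},\qquad H=\frac1{\sqrt2}\begin{pmatrix}I&I\\I&-I\end{pmatrix}.$$

The upper right block of $H\tilde ZH^T$ is $Y'=\frac12(Z_1-Z_2-Y-Y^T)$, so $Z_1-Z_2=Y'-Y'^T$. Therefore,

$$\|\tilde Z-\mathrm{diag}(Z_1,Z_1)\|\le\Delta\triangleq\|Y\|+2\|Y'\|.$$

The nonzero singular values of a real skew-symmetric matrix occur in pairs. Hence, the third singular value of $\mathrm{diag}(Z_1,Z_1)$ is $\|Z_1\|$, whereas that of $\tilde Z$ is zero. It follows that $\|Z_1\|\le\Delta$, and

$$\|\tilde Z\|\le2\Delta\le6\max(\|Y\|,\|Y'\|). \tag{7}$$

For each window and each pair in Lemma 5, consider $Q=\mathrm{diag}(V,V')$ and $Q=\mathrm{diag}(V,V')H$. Each $Q$ defines a layer whose $j$th plane is spanned by rows $j$ and $m+j$ of $Q$. The rotation of this layer consists of $Q$, then $m$ gates, then $Q^T$. The terms it contributes to (6) are the moduli of the diagonal entries of $VYV'^T$ or $VY'V'^T$. Both $Y$ and $Y'$ have rank at most two, so Lemma 5 and (7) give (6) with $\gamma=n^{-C}$. ∎

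**Corollary 2** *For every nonsingular $A\in\mathbb R^{n\times n}$, the product $\Theta A$ can be formed in $O(n^2)$ operations. For $0<\delta<1$, with probability at least $1-\delta$, GENP succeeds on it and $\rho(\Theta A)\le3n^{C_1+3/2}/\delta$.*

*Remark 4*- The number of gates is of optimal order. Fewer than $n/4$ gates leave more than half of the coordinates untouched. For $n\ge4$, some fixed $i\ne1$ is then untouched with probability at least $1/3$. In that event, an input with first column $e_i$ has a zero first pivot.

### D. Rank-Revealing Factorization

Reference [14] shows that unpivoted QR reveals rank after multiplication by a Haar matrix. Becker *et al.* in [23] give numerical evidence that fast transforms do the same. The corner bounds prove this for our two transforms.

**Theorem 3** *Let $A\Theta^H=QR$, and let $R_{11}$ and $R_{22}$ be the diagonal blocks of $R$ of sizes $k$ and $n-k$. For the transform of Theorem 1, take $\varepsilon=\delta n^{-2}e^{-\sqrt{\log n}}$. For that of Theorem 2 and real $A$, take $\varepsilon=\delta n^{-C_1-1}$. With the probability stated in Corollary 1 or 2, respectively, we have for all $j\le k<n$*

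$$\sigma_j(R_{11})\ge\varepsilon\,\sigma_j(A),\qquad\|R_{22}\|\le\sigma_{k+1}(A)/\varepsilon.$$

*Proof:* Let $V_k$ contain the top $k$ right singular vectors of $A$, and put $\Omega=\Theta^HX_k$ and $\Psi=V_k^H\Omega$. By a union bound, $\sigma_{\min}(\Psi)\ge\varepsilon$ for all $k$ with the stated probability. Projecting onto the top $k$ left singular vectors, as in [1, Lemma 3], gives $\sigma_j(R_{11})=\sigma_j(A\Omega)\ge\varepsilon\sigma_j(A)$.

The projection $\Pi=\Omega\Psi^{-1}V_k^H$ satisfies $V_k^H(I-\Pi)=0$ and $\|I-\Pi\|=\|\Pi\|\le1/\varepsilon$. The columns of $A\Pi$ lie in the range of $A\Omega$. Hence, $\|R_{22}\|\le\|A(I-\Pi)\|\le\sigma_{k+1}(A)/\varepsilon$. ∎

## IV. Conclusion

Fast random unitary transforms were shown to replace pivoting, with polynomial growth, for every nonsingular input. A constant number of Fourier or butterfly layers keeps each corner invertible at the optimal scale, up to a factor $n^{o(1)}$. A linear number of real gates is necessary and sufficient for a polynomial bound. The least sufficient number of layers, and the best exponent attainable with linearly many gates, remain open.

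## Appendix I: Proof of Lemma 1

The first $k$ columns of $A$ equal $W_kR$, where $\sigma_{\min}(R)\ge\sigma_{\min}(A)$. Those of $M$ therefore equal $NR$, where $\|N-\Theta W_k\|\le\varepsilon/2$. The top $k\times k$ block $N_1$ of $N$ has $\sigma_{\min}(N_1)\ge\varepsilon/2$, so $M_k=N_1R$ is invertible. Write

$$NN_1^{-1}=\begin{pmatrix}I\\Y\end{pmatrix}.$$

Since $\varepsilon\le1$, this matrix has norm $\sqrt{1+\|Y\|^2}\le3/\varepsilon$. The multipliers of step $k$ form the last column of $Y$. Moreover, $S_k$ is the product of $(-Y\ \ I)$, which has the same norm, and the last $n-k$ columns of $M$. Now (1) follows, because $\|M\|\le\frac32\|A\|$ and each column of $M$ has norm at most $\sqrt n\max_{i,j}|M(i,j)|$.

## Appendix II: Proof of Lemma 2

Suppose that (4) holds for $(z,u,v)$ and for $(z',u',v')$. Then

$$|z-z'|\,|a^Hu'|\,|b^Hv|=|u'^H(M(z)-M(z'))v|\le2\varepsilon.$$

Exchanging the two triples and multiplying the inequalities gives $|z-z'|\le2\varepsilon/g$. A subset of the unit circle of diameter $d$ has uniform measure at most $\frac2\pi\arcsin\frac d2\le\frac d2$. This proves the lemma.

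## Appendix III: Proof of Lemma 3

We need two auxiliary lemmas. The first concerns one layer and one vector.

**Lemma 6** *Let $F$ be flat and let $D$ be a phase matrix. Suppose that $w$ has at least $4r$ entries of modulus at least $\mu$, where $r\ge1$ is an integer. The probability that at least $n/4$ entries of $FDw$ have modulus at most $\nu$ is at most $\big(72(\nu/\mu)\sqrt{n/r}\big)^r$.*

*Proof:* Let $T$ index $4r$ of the large entries of $w$. If $|S|\ge n/4$, the eigenvalues of $F_{S,T}^HF_{S,T}$ lie in $[0,1]$ and sum to at least $r$. Their $r$th elementary symmetric function is then at least one, since it is increasing and Schur-concave. By the Cauchy–Binet formula,

$$\sum_{I\subseteq S,\ J\subseteq T}|\det F_{I,J}|^2\ge1,$$

where $I$ and $J$ always have size $r$. Taking $S$ to index the small entries of $FDw$, we bound the probability in question by

$$\sum_{I\subseteq\{1,\dots,n\},\ J\subseteq T}|\det F_{I,J}|^2\ \mathbb P\{\|(FDw)_I\|^2\le r\nu^2\}. \tag{8}$$

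Fix $I,J$ with $\det F_{I,J}\ne0$, and condition on the phases outside $J$. Let $z_1,\dots,z_r$ be the remaining phases, and let $R$ be the triangular QR factor of $F_{I,J}\,\mathrm{diag}(w_J)$. Then

$$\|(FDw)_I\|^2=\sum_i|R_{ii}z_i+\zeta_i|^2,$$

where $\zeta_i$ depends only on $z_{i+1},\dots,z_r$. The diameter bound in Appendix II gives $\mathbb P_{z_i}\{|R_{ii}z_i+\zeta_i|\le\xi\}\le\xi/|R_{ii}|$ for all $\xi>0$. Consequently,

$$\mathbb E_{z_i}\exp(-|R_{ii}z_i+\zeta_i|^2/\nu^2)\le\nu/|R_{ii}|.$$

Integrating $z_1,\dots,z_r$ in turn and applying Markov's inequality bounds the probability in (8) by $(e\nu/\mu)^r/|\det F_{I,J}|$.

For each $J$, we have $\sum_I|\det F_{I,J}|^2=1$, and so $\sum_I|\det F_{I,J}|\le\binom nr^{1/2}\le(en/r)^{r/2}$. There are at most $16^r$ sets $J$, and $16e^{3/2}<72$. ∎

The second lemma prevents a trajectory from being sparse at two separated times. Put $s_0=\lceil n/\log^7n\rceil$ and $\Phi_{t',t}=F_{t'}D_{t'}\cdots F_{t+1}D_{t+1}$.

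**Lemma 7** *For fixed $L$ and large $n$, with probability at least $1-e^{-c\log^2n}$, we have $|q^H\Phi_{t',t}\,p|\le1/2$ for all $t'\ge t+2$ and all $s_0$-sparse $p,q$ in the unit ball.*

*Proof:* Write $\Phi_{t',t}=UD_{t+2}U'$, where $U'=F_{t+1}D_{t+1}$ is flat. If $t'=t+2$, then $U$ is also flat. Otherwise, Hoeffding's inequality in the phases of $D_{t'}$ shows that all entries of $U$ have modulus at most $\kappa=n^{-1/2}\log n$, except with probability $e^{-c\log^2n}$. Condition on such $U$ and on $U'$. Both are independent of $D_{t+2}$.

By Hoeffding's inequality, the process $q^HUD_{t+2}U'p$ has sub-Gaussian increments in the metric

$$\|U^H(q-q')\|_\infty+\|U'(p-p')\|_\infty.$$

It vanishes at the origin, and its index set has diameter $d\le4\kappa\sqrt{s_0}$. Let $\mathcal N(\xi)$ be the covering number of this set at radius $\xi$. Dudley's inequality [24, Section 8.1] bounds the supremum by

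$$C\int_0^d\sqrt{\log\mathcal N(\xi)}\,d\xi+Cd\log n, \tag{9}$$

except with probability $2e^{-\log^2n}$.

Maurey's covering estimate, as used in [17], applies to the $s_0$-sparse unit ball under any $n\times n$ matrix with entries bounded by $\kappa$. It gives $\log\mathcal N(\xi)\le Cs_0\kappa^2\xi^{-2}\log^2n$. For $\xi<1/n$, we use the volume bound $\log\mathcal N(\xi)\le Cn\log(6/\xi)$ instead. Thus, (9) is $O(\sqrt{s_0/n}\,\log^3n)=o(1)$. A union bound over $t,t'$ completes the proof. ∎

We now prove Lemma 3. Set

$$K=2^{21},\qquad f=110K,\qquad L=4(f+4),\qquad\beta_0=(\log n)^{-8},\qquad\beta_{i+1}=\beta_i^2.$$

Let $N_i(w)$ count the entries of $w$ of modulus greater than $\beta_i/\sqrt n$, and put $i_*=\lfloor\frac13\log_2\log n\rfloor$. For large $n$,

$$\beta_{i_*+1}\ge\exp\big(-16(\log n)^{1/3}\log\log n\big)\ge\beta. \tag{10}$$

*Step 1: trajectories of net points.* Fix $0\le i\le i_*$, an integer $r$ with $s_0/9\le r\le n/8$, and a time $t_0$. Write $b=\beta_i$ and $s=\min(9Kr,n)$. The $s$-sparse vectors in the unit ball have a $b^2$-net of size at most

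$$(en/s)^s(3/b^2)^{2s}\le b^{-6s}\le b^{-54Kr}.$$

For a net point $w$, let $(w_t)$ be the trajectory with $w_{t_0}=w$. Call a vector *wide* if at least $4r$ of its entries have modulus at least $b/(2\sqrt n)$. Call it *low* if at least $n/4$ of its entries have modulus at most $9b^2/\sqrt n$. A time $t\notin\{t_0-1,t_0\}$ is a *failure* if $w_t$ is low and the vector at the adjacent time toward $t_0$ is wide.

For $t>t_0$, condition on $D_{t_0+1},\dots,D_{t-1}$. By Lemma 6, a failure at $t$ has probability at most

$$(Cb\log^{7/2}n)^r\le b^{r/2}.$$

For $t<t_0-1$, put $w'=F_{t+2}^Hw_{t+2}$, which is determined by $D_{t+3},\dots,D_{t_0}$. The entries of $w_{t+1}$ have the same moduli as those of $w'$. The entries of $w_t$ have the same moduli as those of $F_{t+1}^HD_{t+2}^Hw'$. Hence, the same conditional bound holds when $D_{t+2}$ is revealed.

Revealing the phase matrices outward from $t_0$, we find that $f$ or more failures occur with probability at most $2^Lb^{55Kr}$. We sum over the net and over $(i,r,t_0)$. Except with probability $n^2L2^Le^{-s_0}$, every point of every net has fewer than $f$ failures. Assume this event and the event of Lemma 7.

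*Step 2: choice of scale.* Let $x$ be any unit vector. Call $t$ *thin* if $N_0(x_t)<s_0$. At a thin time, $x_t$ is within $\beta_0$ of an $s_0$-sparse vector in the unit ball. Two thin times with $t'\ge t+2$ would give

$$1=x_{t'}^H\Phi_{t',t}x_t\le\tfrac12+2\beta_0,$$

which is false. Hence, there are at most two thin times.

Let $m_i$ be the minimum of $N_i(x_t)$ over the times that are not thin. Then $s_0\le m_0\le m_1\le\dots\le n$. Since $K^{i_*+1}s_0>n$, some $i\le i_*$ satisfies $m_{i+1}\le Km_i$. For this $i$, put $b=\beta_i$ and $r=\lfloor m_i/8\rfloor$, so that $8r\le m_i\le9r$. Let $t_0$ attain the minimum $m_{i+1}$.

The vector $x_{t_0}$ is within $b^2$ of a $9Kr$-sparse vector in the unit ball. By unitarity, some point of the corresponding net satisfies

$$\|w_t-x_t\|\le2b^2\quad\text{for all }t. \tag{11}$$

*Step 3: counting bad times.* By (11), at most $16b^2n\le4r$ entries of $w_t-x_t$ exceed $b/(2\sqrt n)$ in modulus. Thus, $w_t$ is wide whenever $t$ is not thin. Likewise, at most $n/16$ entries exceed $8b^2/\sqrt n$. Together with (10), this shows that $w_t$ is low whenever $t$ is bad for $x$.

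Every bad time is therefore a failure, with at most four exceptions: $t_0-1$, $t_0$, and one neighbor of each thin time. Hence, $x$ has at most $f+4=L/4$ bad times.

## Appendix IV: Proof of Lemma 4

We may assume $\varepsilon\le1/2$. Let $M=X^T\Theta W$, and let $\partial_{t,j}$ denote differentiation in the angle of plane $(t,j)$. The generator of this rotation is $J_{t,j}=p_{t,j}q_{t,j}^T-q_{t,j}p_{t,j}^T$. We first show that unit vectors $u,v$ with $|u^TMv|\le1/2$ satisfy

$$\sum_{t,j}|u^T(\partial_{t,j}M)v|\ge\gamma/2. \tag{12}$$

Put $x=Xu$, $y=Wv$ and $Z=xy^T-yx^T$. Since $\|\Theta-I\|\le h\eta\le1/8$, we have $|x^Ty|\le5/8$. Thus, $\|Z\|=\sqrt{1-(x^Ty)^2}\ge3/4$. Moreover,

$$u^T(\partial_{t,j}M)v=x_t^TJ_{t,j}y_t,\qquad x_t=(R_h\cdots R_{t+1})^Tx,\quad y_t=R_t\cdots R_1y.$$

The vectors $x_t,y_t$ are within $h\eta$ of $x,y$. The planes of a layer are orthogonal, so $\sum_j|a^TJ_{t,j}b|\le\|a\|\|b\|$ for all $a,b$. Replacing $x_t,y_t$ by $x,y$ therefore changes the sum in (12) by at most $2h^2\eta=\gamma/4$. Since $x^TJ_{t,j}y=p_{t,j}^TZq_{t,j}$, (12) follows from (6).

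Next, $M$ is almost surely invertible. To see this, take a point of the open cube of angles at which $M$ has maximal rank. Suppose that $M$ is singular there, with unit left and right null vectors $u,v$. The rank is locally constant, so $v$ extends to a smooth null vector. Differentiating $Mv=0$ gives $u^T(\partial_{t,j}M)v=0$ for all $t,j$, contrary to (12). Hence, the analytic function $\det M$ is nonzero almost everywhere.

The function $\sigma=\sigma_{\min}(M)$ is Lipschitz, and so is differentiable almost everywhere. At such a point with $\sigma>0$, let $u,v$ be corresponding singular vectors. With $v$ held fixed, the function $\|Mv\|$ touches $\sigma$ from above. Hence, $\partial_{t,j}\sigma=u^T(\partial_{t,j}M)v$, and (12) gives

$$\frac\gamma2\,\mathbb P\{\sigma\le\varepsilon\}\le\sum_{t,j}\mathbb E\big[\,|\partial_{t,j}\sigma|\,\mathbf 1\{\sigma\le\varepsilon\}\big]. \tag{13}$$

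Finally, fix all angles except one, say $\theta$. If $\sigma(\theta)=\xi$, then

$$\det\begin{pmatrix}\xi I&M\\M^T&\xi I\end{pmatrix}=0.$$

The part of this matrix that depends on $\theta$ is linear in $(\cos\theta,\sin\theta)$ and has range in a fixed space of dimension at most four. The determinant is thus a trigonometric polynomial of degree at most four. It vanishes identically for only finitely many $\xi$, and otherwise has at most eight zeros per period. By the area formula,

$$\int_{-\eta}^{\eta}|\sigma'(\theta)|\,\mathbf 1\{\sigma\le\varepsilon\}\,d\theta=\int_0^\varepsilon\#\{\theta:\sigma(\theta)=\xi\}\,d\xi\le8\varepsilon.$$

Each of the at most $hn/2$ terms in (13) is therefore at most $4\varepsilon/\eta$. Substituting the value of $\eta$ proves the lemma.

## Appendix V: Proof of Lemma 5

Let $\mathrm{tail}_s(x)$ be the $\ell_1$ norm of $x$ after its $s$ entries of largest modulus are deleted. This function is 1-Lipschitz in $\ell_1$.

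*Step 1: expanders.* Let $N$ be a power of two, and let each of $N$ left vertices send 16 independent uniform edges to $N/4$ right vertices. The probability that some set of $j$ left vertices has fewer than $14j$ neighbors is at most

$$\binom Nj\binom{16j}{2j}(64j/N)^{2j}\le(Cj/N)^j.$$

Choose $\alpha$, a small negative power of two, so that these bounds sum to less than one over $1\le j\le\alpha N$. For each $N\ge1/\alpha$, fix a graph in which all these sets expand. Splitting right vertices makes their degrees at most 64 and their number at most $N/2$, and preserves the expansion. Let $P_N$ be the resulting $(N/2)\times N$ adjacency matrix, with multiplicities and with zero rows added if needed.

For even $s\le\alpha N$ and $s$-sparse $w$, we claim that

$$\|P_Nw\|_1\ge12\|w\|_1,\qquad\mathrm{tail}_s(P_Nw)\ge\mathrm{tail}_{s/2}(w). \tag{14}$$

Take $s$ left vertices containing the support of $w$, and list their edges in decreasing order of $|w(i)|$. The first $j$ vertices have at most $2j$ edges that repeat an earlier endpoint. By summation by parts, the repeated edges have total weight at most $2\|w\|_1$. This gives $\|P_Nw\|_1\ge(16-2\cdot2)\|w\|_1$, as in [20].

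For the second inequality, let $\mu$ be the $(s/2)$th largest modulus in $w$. The first $s/2$ vertices send $8s$ edges, and at most $4s$ listed edges share an endpoint with another listed edge. So at least $4s$ entries of $P_Nw$ have modulus at least $\mu$. Therefore, $\mathrm{tail}_s(P_Nw)\ge3s\mu\ge\mathrm{tail}_{s/2}(w)$.

*Step 2: a real version of Spielman's code.* For powers of two $\ell\ge1/\alpha$, define $G_\ell:\mathbb R^\ell\to\mathbb R^{4\ell}$ by $G_{1/\alpha}x=(x,x,x,x)$ and

$$G_\ell x=(x,\ y,\ P_{2\ell}y),\qquad y=G_{\ell/2}P_\ell x.$$

With $s=\alpha\ell$, we show by induction that

$$\mathrm{tail}_s(G_\ell x)\ge s^{-2}\|x\|_1. \tag{15}$$

The case $s=1$ is clear. Otherwise, let $\omega$ be the left side of (15). Each of $x$, $y$ and $P_{2\ell}y$ has $\mathrm{tail}_s$ at most $\omega$. Apply (14) to the $s$ largest entries of $x$ and of $y$. Since the column sums are 16, we obtain

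$$\|P_\ell x\|_1\ge12\|x\|_1-28\omega,\qquad\mathrm{tail}_{s/2}(y)\le18\omega.$$

The induction hypothesis gives $18\omega\ge4s^{-2}(12\|x\|_1-28\omega)$. As $4s^{-2}\le1$, it follows that $46\omega\ge48s^{-2}\|x\|_1$, which proves (15). In particular, if $\|x\|\ge1$, then at least $s$ entries of $G_\ell x$ have modulus at least $\ell^{-3}/4$.

*Step 3: realization by gates.* Suppose for now that spare coordinates holding zero are available. One gate can then copy a value or add two values, with a factor $1/\sqrt2$. One gate can also multiply a value by any factor in $[0,1]$. Since the degrees are bounded, $O(N)$ gates compute $w\mapsto c_0(w,P_Nw)$ for an absolute constant $c_0>0$.

We use this map before and after the recursive call, and attenuate the copy of $x$ to match. This computes $\lambda_\ell G_\ell$, where $\lambda_\ell=c_0^2\lambda_{\ell/2}\ge\ell^{-C}$. The numbers of gates and coordinates satisfy $T(\ell)\le T(\ell/2)+C\ell$, so both are $O(\ell)$.

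Hence, for a constant power of two $K$ and $m=K\ell$, there is an $m\times m$ product $U$ of $O(m)$ gates whose first $\ell$ columns form a matrix $\Gamma$ with the following property:

$$\|x\|\ge1\ \Longrightarrow\ \text{at least }s\text{ entries of }\Gamma x\text{ have modulus at least }\tau, \tag{16}$$

where $\tau=m^{-C}$.

*Step 4: a large rectangle.* Divide $Y\ne0$ into $K^2$ blocks of size $\ell\times\ell$. Some block $Y_{ab}$ has norm at least $\|Y\|/K$. After scaling, its singular value decomposition is $Y_{ab}=u_1v_1^T+\sigma u_2v_2^T$. By (16), we can choose $s$ indices $j$ with $|(\Gamma v_1)(j)|\ge\tau$. For these indices,

$$(\Gamma Y_{ab}\Gamma^T)(i,j)=(\Gamma v_1)(j)\cdot\big(\Gamma(u_1+r_ju_2)\big)(i),\qquad r_j=\sigma\frac{(\Gamma v_2)(j)}{(\Gamma v_1)(j)}.$$

Let $r$ be a median of the $r_j$. By (16), at least $s$ indices $i$ satisfy $|(\Gamma(u_1+ru_2))(i)|\ge\tau$. For each such $i$, the affine function $\xi\mapsto(\Gamma(u_1+\xi u_2))(i)$ keeps modulus at least $\tau$ on one of the two closed half-lines starting at $r$. At least half of these $i$ share the same half-line, and it contains at least half of the $r_j$. Thus, there are sets $I,J$, each of size at least $s/2$, such that

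$$|(\Gamma Y_{ab}\Gamma^T)(i,j)|\ge\tau^2\|Y\|/K\qquad(i\in I,\ j\in J). \tag{17}$$

*Step 5: the pairs.* Put $\chi=\alpha/(2K)$, so that $s/2=\chi m$. A uniform permutation $\pi$ has $\pi(I)\cap J=\emptyset$ with probability at most $e^{-\chi^2m}$. There are at most $4^m$ pairs of sets. Hence, some fixed list of $\lceil2/\chi^2\rceil$ permutations contains, for all $I,J$ of size at least $\chi m$, one with $\pi(I)\cap J\ne\emptyset$.

It remains to dispense with the zero coordinates of Step 3. Let $\Pi_a$ be a permutation matrix that moves block $a$ to the first $\ell$ coordinates, and put

$$U_{a,\pm}=U\,\mathrm{diag}(I_\ell,\pm I_{m-\ell})\,\Pi_a.$$

Then $\Gamma Y_{ab}\Gamma^T$ is the average of the four matrices $U_{a,\pm}YU_{b,\pm}^T$. By (17), one of them has an entry of modulus at least $\tau^2\|Y\|/K$ at a position $(i,\pi(i))$, with $\pi$ in the list.

We take all pairs in which $V=U_{a,\pm}$ and row $i$ of $V'$ is row $\pi(i)$ of $U_{b,\pm}$. There are $O(1)$ such pairs, and each matrix uses $O(m)$ gates. This proves the lemma.
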